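\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\js}{\mathcal{J}_{\sigma}}
\newcommand{\is}{\mathcal{I}_{\sigma}}
\newcommand{\ns}{\mathcal{N}_{\sigma}}
\newcommand{\omk}{\omega^1_{A}}
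\newcommand{\oml}{\omega^1_{B|A}}
\newcommand{\dn}{\overline{\Delta_N}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dl}{dlog}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A SHORT PROOF OF THATTE'S THEOREMS ON DEGREE $p$ EXTENSIONS OF
VALUATION RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Kummer extension of degree $p$ of a henselian field of mixed
characteristic $(0,p)$, Thatte identified the Swan ideal with the norm of the
logarithmic Lefschetz ideal, and refined this equality to a commutative diagram
of logarithmic differentials. We derive both results from an elementary
observation: the mean of the conjugates of an element of degree less than $p$ is
at least as close to a generator of the extension as the element itself. The
argument is the same in every rank, with or without defect.

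We obtain the diagram modulo the trace ideal. The version originally stated,
modulo a different ideal, fails for certain extensions of ramification index
$p$. We determine exactly when it holds and prove it in all those cases.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L|K$ be a Galois extension of degree $p$, where $K$ is henselian of mixed
characteristic $(0,p)$ and no condition is placed on the value group or the
residue field. The two main theorems of \cite{T18} compare ramification
invariants defined by the Galois action on $L$ with invariants defined by Kummer
equations over $K$. Their proofs treat defectless extensions through a list of
five normal forms. For defect extensions they use a resolvent construction, a
presentation of the valuation ring as a filtered union of monogenic rings, and a
limit of modules of differentials.

Later work offers a shorter route to the first theorem. One combines the
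\emph{purity} of extensions of prime degree \cite[Lemma 2.2]{N26a} with the
formula of Dutta and Novacoski for the ramification ideal of a pure extension
(see \cite[Section 3.2]{N26b}), and then takes norms. The difficulty lies in
purity, which \cite{N26a} obtains from the theory of Okutsu sequences. In the
defect case, \cite{CKR} obtains it from the theory of the relative approximation
degree. For the full second theorem we know of no treatment other than that of
\cite{T18}.

Here purity is proved in a few lines, by averaging conjugates and factoring a
polynomial. It gives the first theorem and the isomorphism in the second. We
then \emph{define} the refined Swan conductor by the diagram, so that no
comparison of Kummer equations is needed. Beyond the definitions, the only input
from valuation theory is that a henselian valuation extends uniquely to an
algebraic closure. The notion of defect does not enter the proofs.

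\subsection{Invariants of Ramification Theory}\label{setup}

Write $A\subset B$ for the valuation rings of $K\subset L$, write $\m_A,\m_B$
for their maximal ideals, and let $v$ be the valuation on an algebraic closure
$\overline L$. Fix a generator $\si$ of $G=\Gal(L|K)$. The norm and trace of
$L|K$ are $N$ and $\tr$. Conjugate elements have equal values, so
\[
 j(x):=\frac{\si(x)}{x}-1\in B\qquad(x\in L^\times).
\]
We work with the ideals
\begin{align*}
 \js&=\bigl(j(x)\mid x\in L^\times\bigr)\subset B, &
 \ns&=\bigl(N(t)\mid t\in\js\bigr)\subset A,\\
 \is&=\bigl(\si(b)-b\mid b\in B\bigr)\subset B, &
 \cT&=\tr(B)\subset A.
\end{align*}

In the \emph{Kummer case}, $K$ contains a primitive $p$-th root of unity
$\zeta$. Put $\z=\zeta-1$, so that $v(p)=(p-1)v(\z)$. Let $\fA$ be the set of
those $h\in K$ for which $L=K(\al)$ with $\al^p=h$. The \emph{Swan ideal} is the
$A$-submodule
\[
 \cH=\Bigl(\frac{\z^p}{h-1}\Bigm| h\in\fA\Bigr)\subset K.
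\]
For $h=\al^p\in\fA$, set $\z_h=j(\al)$. This does not depend on the root $\al$,
and it is a unit multiple of $\z$. Under the normalization $\si(\al)=\zeta\al$
of \cite{T18}, it equals $\z$.

\subsection{Main Results}

The first result is \cite[Theorem 1.3]{T18}.

\begin{thm}\label{hn}
In the Kummer case, $\cH=\ns$. In particular, $\cH\subset A$.
\end{thm}

The second corresponds to \cite[Theorem 1.5]{T18}. The modules $\omk$ and $\oml$
of logarithmic differentials are recalled in Section~\ref{defs}, along with the
meaning of $\frac1{h-1}\dl h$ when $h-1\in\m_A$.

\begin{thm}\label{dia}
In the Kummer case, the following hold.
\begin{enumerate}[(i)]
\item There is exactly one $A$-linear map
$\rsw:\cH/\cH^2\to\omk/\cT\omk$ with
\[
 \rsw\Bigl(\frac{\z_h^p}{h-1}\Bigr)=\frac1{h-1}\dl h\qquad(h\in\fA).
\]
\item The rule $\dl x\mapsto j(x)$ defines an isomorphism of $B$-modules
$\varphi_\si:\oml/\js\oml\to\js/\js^2$.
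\item The rules $\dn(b\dl x)=N(b)\dl N(x)$ and $\overline N(t)=N(t)$ give a
well-defined additive map $\dn$ and a well-defined injection $\overline N$ for
which this square commutes:
\[
\begin{tikzcd}[column sep=large]
\oml/\js\oml \arrow{r}{\varphi_\si}[swap]{\cong} \arrow{d}[swap]{\dn}
 & \js/\js^2 \arrow[hook]{d}{\overline N}\\
\omk/\cT\omk & \cH/\cH^2 \arrow{l}{\rsw}
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

In \cite[Theorem 1.5]{T18} the lower left corner is $\omk/(\is\cap A)\omk$.
That statement is not always true, as Example~\ref{counter} shows for every $p$.
Whenever it is true, it follows from Theorem~\ref{dia}:

\begin{cor}\label{printed}
Theorem~\ref{dia} holds with $\is\cap A$ in place of $\cT$ if and only if
\begin{equation}\label{cond}
 p\,\omk\subset(\is\cap A)\,\omk.
\end{equation}
This condition is satisfied if $\fA$ contains a unit, hence for all unramified,
ferocious and defect extensions. It is also satisfied if $p$ is odd and $v$ has
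rank $1$.
\end{cor}

\begin{rem}
The construction of $\rsw$ in \cite[Section 6]{T18} is carried out modulo an
ideal $\mathbb I$, which equals $\js^{p-1}\cap A$ by Theorem~\ref{hn}.
Lemma~\ref{trace} gives $\cT\subset\mathbb I$, so Theorem~\ref{dia} holds modulo
$\mathbb I$ without exception.

The arrow $\overline N$ is an injection of sets and need not be additive. For
$\mathbb Q_2(\sqrt2)|\mathbb Q_2$ we have $\js=2B$ and $\cH^2=16A$, while
$N(2+2)-N(2)-N(2)=8$.
\end{rem}

\subsection{Outline of the Contents}

Section~\ref{prelim} collects identities for $\dl$, the norm and the trace.
Section~\ref{key} contains the averaging argument. Theorem~\ref{hn} is proved in
Section~\ref{sec-hn}, and Theorem~\ref{dia} and its corollary in
Section~\ref{sec-dia}. The last two sections apply the same arguments to fields
without $\zeta$ and to fields of characteristic $p$.

\section{Preliminaries}\label{prelim}

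All lemmas and propositions below hold for any Galois extension $L|K$ of degree
$p$ with $K$ henselian of residue characteristic $p$. They need neither
$\zeta\in K$ nor $\operatorname{char}K=0$.

We often use the following consequence of the total ordering of values. If an
ideal of a valuation ring is generated by a nonempty set, then each element of
the ideal is a multiple of a single member of that set.

\subsection{Definitions}\label{defs}

\begin{defn}
The $A$-module $\omk$ has generators $db$ for $b\in A$ and $\dl x$ for
$x\in K^\times$, subject to
\[
 d(b+c)=db+dc,\qquad \dl(xy)=\dl x+\dl y,\qquad db=b\dl b\quad(b\ne0).
\]
The $B$-module $\omega^1_B$ is defined in the same way. Its quotient by the
submodule generated by all $\dl a$ with $a\in K^\times$ is $\oml$.
\end{defn}

The Leibniz rule follows from these three relations, so the modules are those of
\cite{T18}. They are generated by the symbols $\dl x$, and $\dl(\pm1)=0$.

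\begin{lm}\label{sum}
Suppose that $x=\sum x_i$, where $x,x_i\in K^\times$ and $x_i/x\in A$. Then
$\dl x=\sum(x_i/x)\dl x_i$ in $\omk$. The same holds for $L$ and $B$.
\end{lm}

\begin{proof}
Applying $d$ to $1=\sum x_i/x$ gives $0=\sum(x_i/x)(\dl x_i-\dl x)$.
\end{proof}

For $h\in K\setminus\{0,1\}$ we write
\begin{equation}\label{meaning}
 \frac1{h-1}\dl h:=\dl(1-h^{-1})=\dl(h-1)-\dl h.
\end{equation}
If $1/(h-1)\in A$, this agrees with the literal meaning of the left side, by
Lemma~\ref{sum} for $h-1=h+(-1)$. Otherwise $h$ is a unit, and Lemma~\ref{sum}
for $h=(h-1)+1$ shows that \eqref{meaning} equals $h^{-1}\dl(h-1)$. This is the
meaning assigned in \cite[Definition 6.1]{T18}.

\subsection{Norm and Trace}

The first lemma is the classical expansion of the norm of a sum; compare
\cite[Chapter V, \S3]{S}.

\begin{lm}\label{norm}
For $s,u\in B$ there is $w\in B$ with $N(s+u)=N(s)+N(u)+\tr(w)$. If
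$s,u\in\js$, we can take $w\in u\js^{p-1}$.
\end{lm}

\begin{proof}
We have
$N(s+u)=\sum_{E\subset G}\prod_{\tau\in E}\tau(u)\prod_{\tau\notin E}\tau(s)$.
Since $p$ is prime, $G$ acts freely by translation on its nonempty proper
subsets. Let $w$ be the sum of one term from each of these orbits.
\end{proof}

The next estimate is needed only for the map $\overline N$. For defect
extensions, the trace ideal is computed exactly in \cite[Theorem 1.5]{CKR}.

\begin{lm}\label{trace}
For every $x\in L$ we have $\tr(x)\in x\js^{p-1}$.
\end{lm}

\begin{proof}
This is clear if $x=0$ or $\js=B$, so assume otherwise. Put $D=\si-1$. Then
$D^i(x)\in x\js^i$ by induction on $i$, and
$\tr=\sum_{i=0}^{p-1}\binom p{i+1}D^i$. Hence
\[
 \tr(x)/x\equiv p\,\varepsilon_x \pmod{\js^{p-1}}
 \qquad\text{for some }\varepsilon_x\in1+\js\subset B^\times.
\]
Applied to a nonzero element of trace zero, this congruence gives
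$p\in\js^{p-1}$. It then gives the assertion for every $x$.
\end{proof}

\section{Averaging and the Choice of a Generator}\label{key}

Fix any $\theta$ with $L=K(\theta)$.

\begin{lm}\label{mean}
If $r\in\overline L$ has degree $n<p$ over $K$, there is $c\in K$ with
$v(\theta-c)\ge v(\theta-r)$.
\end{lm}

\begin{proof}
As $n$ is prime to $[L:K]$, the minimal polynomial of $r$ over $K$ remains
irreducible over $L$. Let $r_1,\dots,r_n$ be its roots. The elements
$\theta-r_i$ are conjugate over $L$, so each has value $v(\theta-r)$. Take
$c=\frac1n\sum r_i\in K$. Then $\theta-c=\frac1n\sum(\theta-r_i)$, and $v(n)=0$.
\end{proof}

\begin{pr}\label{gen}
Let $S\subset L^\times$ be finite. There are $y\in\theta+K$ and elements
$\lambda_x\in B$, for $x\in S$, such that
\[
 \dl x=\lambda_x\dl y\ \text{ in }\oml,\qquad
 j(x)\equiv\lambda_x\,j(y)\pmod{j(y)^2B}.
\]
In particular, $\js$ is generated by the elements $j(\theta-c)$ with $c\in K$.
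\end{pr}

\begin{proof}
Write each $x\in S$ as $f_x(\theta)$, with $f_x\in K[X]$ of degree less than
$p$. Among the roots of all the $f_x$, choose $r$ with $v(\theta-r)$ largest; if
there are no roots, take $r=0$. Let $c$ be given by Lemma~\ref{mean} and put
$y=\theta-c$. Then $v(y)\ge v(\theta-s)$ for every root $s$ of every $f_x$.

Fix $x\in S$. Write $f_x=\sum a_i(X-c)^i$ with $a_i\in K$, and put
$b_i=a_iy^i/x$. With $s$ running over the roots of $f_x$, counted with
multiplicity, we have
\begin{equation}\label{product}
 \sum_i b_iX^i=\frac{f_x(c+yX)}{f_x(\theta)}
 =\prod_s\Bigl(1+\frac{y}{\theta-s}(X-1)\Bigr).
\end{equation}
The coefficients of each factor have nonnegative value. Therefore all $b_i$ lie
in $B$, and clearly $\sum b_i=1$. Set $\lambda_x=\sum i\,b_i$. By
Lemma~\ref{sum},
\[
 \dl x=\sum_{a_i\ne0}b_i\dl(a_iy^i)=\lambda_x\dl y\quad\text{in }\oml.
\]
Finally, $\si(y)=y(1+j(y))$ gives
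\[
 j(x)=\sum_i b_i\bigl((1+j(y))^i-1\bigr)\equiv\lambda_x\,j(y)
 \pmod{j(y)^2B}.\qedhere
\]
\end{proof}

\begin{rem}
That $c$ can be chosen to make the $b_i$ integral is the purity statement
mentioned in the introduction. The resulting generators of $\js$ are also known.
See \cite{KR} for defect extensions, \cite[Theorem 3.17]{K25} for defectless
ones, and \cite[Theorem 2.3]{N26a} for the theorem of Dutta and Novacoski. Our
passage from the expansion of $f_x$ to these generators is the one in
\cite[Section 3.2]{N26b}. Replacing an algebraic element by the mean of its
conjugates is a standard device; compare \cite{Ax}. The simplification is that
this device and \eqref{product} suffice to prove purity.
\end{rem}

\section{Proof of Theorem~\ref{hn}}\label{sec-hn}

Let $h=\al^p\in\fA$, and let $\xi=1+\z_h$, so that $\si(\al)=\xi\al$ and
$\xi^p=1$. Then
\[
 j(1-\al^{-1})=\frac{\z_h}{\xi(\al-1)},\qquad N(1-\al)=1-h,\qquad
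 N(1-\al^{-1})=1-h^{-1}.
\]
The first two identities give
\begin{equation}\label{kummer}
 \frac{\z_h^p}{h-1}=-N\bigl(-j(1-\al^{-1})\bigr).
\end{equation}
Hence $\cH\subset\ns$, by essentially the computation used in \cite{T18}.

For the other inclusion, fix $g=\theta^p\in\fA$. By Proposition~\ref{gen}, each
element of $\js$ is a $B$-multiple of some $j(\theta-c)$. So it suffices to show
that $N(j(\theta-c))\in\cH$ for all $c\in K$.

If $c\ne0$, put $\al=c/\theta$. Then $\al^p\in\fA$ and
$\theta-c=-c(1-\al^{-1})$. Thus $j(\theta-c)=j(1-\al^{-1})$, and \eqref{kummer}
applies. If $c=0$, the norm in question is $\z_g^p$, a unit multiple of
\[
 -\z^p=\frac{\z^p}{g-1}+\frac{\z^p}{g^{-1}-1}\in\cH.
\]
This proves Theorem~\ref{hn}.\qed

\section{Refined Swan Conductor and Proof of Theorem~\ref{dia}}\label{sec-dia}

Throughout this section, $M=\omk/\cT\omk$. The formulas defining $\varphi_\si$
and $\dn$ come from \cite{T16,T18}.

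\subsection{The Isomorphism \texorpdfstring{$\varphi_\si$}{phi}}

\begin{pr}\label{phi}
The rule $\dl x\mapsto j(x)$ defines an isomorphism of $B$-modules
$\varphi_\si:\oml/\js\oml\to\js/\js^2$.
\end{pr}

\begin{proof}
Send $db$ to $\si(b)-b$ and $\dl x$ to $j(x)$. The three defining relations are
respected modulo $\js^2$, because $\si-1$ is additive,
$j(xy)=j(x)+j(y)+j(x)j(y)$, and $\si(b)-b=b\,j(b)$. Since $j$ vanishes on
$K^\times$, we obtain a surjection $\oml\to\js/\js^2$ that kills $\js\oml$.

Let $\eta=\sum_{k=1}^m e_k\dl x_k$, with $e_k\in B$, lie in its kernel. Then
$\sum e_k\,j(x_k)\in j(x_0)^2B$ for some $x_0\in L^\times$. Apply
Proposition~\ref{gen} to $\{x_0,\dots,x_m\}$, and put
$b=\sum_{k=1}^m e_k\lambda_{x_k}$. As $j(x_0)\in j(y)B$, we get
\[
 \eta=b\dl y,\qquad
 b\,j(y)\equiv\sum e_k\,j(x_k)\equiv0\pmod{j(y)^2B}.
\]
Since $y\notin K$, we have $j(y)\ne0$. Therefore $b\in j(y)B$, and
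$\eta\in\js\oml$.
\end{proof}

\subsection{The Maps Induced by the Norm}

\begin{lm}\label{delta}
We have $\ns\subset\cT$, and $b\dl x\mapsto N(b)\dl N(x)$ defines an additive
map $\dn:\oml/\js\oml\to M$.
\end{lm}

\begin{proof}
By Lemma~\ref{norm}, the norm induces a ring homomorphism $B\to A/\cT$. It sends
$\si(x)/x$ to $1$, so it kills $\js$. This gives $\ns\subset\cT$, and makes $M$
a $B$-module annihilated by $\js$.

Define a $B$-linear map $\omega^1_B\to M$ by $db\mapsto dN(b)$ and
$\dl x\mapsto\dl N(x)$. The first defining relation is respected because $N$ is
additive modulo $\cT$, and $da=a\dl a\in\cT\omk$ for $0\ne a\in\cT$. The other
two follow from the same relations in $\omk$. For $a\in K^\times$, the image of
$\dl a$ is $p\dl a$, which vanishes since $p=\tr(1)\in\cT$. So the map factors
through $\oml/\js\oml$.
\end{proof}

\begin{lm}\label{nbar}
The norm induces an injection of sets $\overline N:\js/\js^2\to\ns/\ns^2$.
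\end{lm}

\begin{proof}
Since $v(N(t))=p\,v(t)$, we have $\ns^2=\js^{2p}\cap A$: each side consists of
the $a\in A$ with $v(a)\ge2p\,v(t)$ for some $t\in\js$. For $s,u\in\js$,
Lemmas~\ref{norm} and~\ref{trace} give
\[
 N(s+u)-N(s)\in N(u)+u\js^{2p-2}.
\]
If $u\in\js^2$, the right side lies in $\js^{2p}$. Thus $\overline N$ is well
defined. If $u\notin\js^2$, then $\js^2\subset u\m_B$, so both $u\js^{2p-2}$ and
$\js^{2p}$ lie in $u^p\m_B$. As $N(u)\in u^pB^\times$, the difference
$N(s+u)-N(s)$ is not in $\js^{2p}$. Thus $\overline N$ is injective.
\end{proof}

\subsection{The Refined Swan Conductor}

\begin{pr}\label{rho}
There is exactly one $A$-linear map $\rsw:\ns/\ns^2\to M$ with
$\rsw\circ\overline N\circ\varphi_\si=\dn$. It sends $N(j(x))$ to $\dl N(x)$.
\end{pr}

\begin{proof}
For $t\in\js$, put $\psi(t)=\dn\bigl(\varphi_\si^{-1}(t\bmod\js^2)\bigr)$. The
map $\psi$ is additive, and
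\[
 \psi(bt)=N(b)\psi(t)\quad(b\in B),\qquad \psi(j(x))=\dl N(x).
\]
We need an $A$-linear map sending $N(t)$ to $\psi(t)$ for every $t\in\js$. There
is at most one, since these norms generate $\ns$.

The ideal $\ns$ is the union of the free $A$-modules $N(t)A$, for
$0\ne t\in\js$. Define $\rho_t:N(t)A\to M$ by $\rho_t(aN(t))=a\psi(t)$. Of any
two such elements $t,t'$, one divides the other, say $t'=bt$. Then
\[
 \rho_t(N(t'))=N(b)\psi(t)=\psi(t'),
\]
so $\rho_t$ extends $\rho_{t'}$. The maps $\rho_t$ therefore glue to an
$A$-linear map $\ns\to M$. It kills $\ns^2$, because $\ns\subset\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dia}]
Part (ii) is Proposition~\ref{phi}. Since $\cH=\ns$, Lemmas~\ref{delta}
and~\ref{nbar} and Proposition~\ref{rho} give the square in (iii). For
$h=\al^p\in\fA$, equations \eqref{kummer} and \eqref{meaning} give
\[
 \rsw\Bigl(\frac{\z_h^p}{h-1}\Bigr)=-\psi\bigl(-j(1-\al^{-1})\bigr)
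 =\dl N(1-\al^{-1})=\dl(1-h^{-1})=\frac1{h-1}\dl h.
\]
The elements $\z_h^p/(h-1)$ generate $\cH$, so this formula determines $\rsw$.
This proves (i).
\end{proof}

\subsection{Proof of Corollary~\ref{printed}}\label{sec-printed}

For $b\in B$ we have $\tr(b)\equiv pb\pmod{\is}$. The ideal $pB+\is$ equals $pB$
or $\is$, so
\begin{equation}\label{TI}
 \cT\subset pA+(\is\cap A).
\end{equation}
Under \eqref{cond}, the module $\omk/(\is\cap A)\omk$ is therefore a quotient of
$M$. Composing $\rsw$ and $\dn$ with the projection gives the required maps, and
uniqueness holds as before.

Conversely, suppose that (i) holds modulo $\is\cap A$. Choose
$h\in\fA\cap\m_A$ with $\z_h=\z$, and let $0\ne a\in A$. Both $h-1$ and $a^ph-1$
are units. By (i), $\rsw(\z^p)$ equals both $\dl h$ and $\dl(a^ph)$. Hence
$p\dl a\in(\is\cap A)\omk$. The elements $\dl a$ generate $\omk$, so
\eqref{cond} follows.

In the two situations listed in the corollary we show that $p\in\is$. For
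$h=\al^p\in\fA\cap A$, the ideal $\is$ contains $\z_h\al=\si(\al)-\al$. If $h$
is a unit, this element divides $p$. Such an $h$ exists whenever
$v(L^\times)=v(K^\times)$, by rescaling $\al$. If $p$ is odd and $v$ has rank
$1$, multiply $\al$ by a power of $\z$ to arrange $0\le v(\al)<v(\z)$. Then
$v(\z_h\al)<2v(\z)\le v(p)$.\qed

\begin{ex}\label{counter}
Let $F=\mathbb Q_p(\zeta)$, with ring of integers $\mathcal O$. Take $K=F((T))$
and $A=\mathcal O+TF[[T]]$. This valuation has rank $2$, and it is henselian as
a composite of henselian valuations. Let $\al^p=T$, so that $L=F((\al))$ and
$B=\mathcal O+\al F[[\al]]$. Since $\si$ fixes constant terms,
$\is\cap A\subset TF[[T]]$. The rules
\[
 db\mapsto0,\qquad \dl x\mapsto\ord_T(x)
\]
define an $A$-linear map $\omk\to A/TF[[T]]=\mathcal O$. Indeed, a nonzero
$b\in A$ either has order $0$ or vanishes in $\mathcal O$, so the relation
$db=b\dl b$ is respected. This map kills $(\is\cap A)\omk$ and sends $p\dl T$ to
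$p\ne0$. Thus \eqref{cond} fails, and so does \cite[Theorem 1.5(i)]{T18} as
stated. The normalization $0\le v(h)<p\,v(\z)$ made in
\cite[Section 6.2.1]{T18} is not available for this extension.
\end{ex}

\section{The non-Kummer Case}

Let $L'|K'$ be a Galois extension of degree $p$ of a henselian field of mixed
characteristic $(0,p)$. We mark its valuation rings and ideals with a prime. Put
$K=K'(\zeta)$ and $L=L'(\zeta)$. Since $[K:K']<p$, the extension $L|K$ is Kummer
of degree $p$, and $\si$, $N$, $\tr$ restrict to their counterparts for $L'|K'$.
Following \cite[Section 7]{T18}, let $\cH'$ be the $\Gal(K|K')$-invariant part
of $\cH$, that is, $\cH'=\cH\cap A'$.

\begin{thm}
We have $\cH'=\ns'$. Parts (ii) and (iii) of Theorem~\ref{dia} hold for $L'|K'$,
with a unique $A'$-linear map
$\rsw':\cH'/\cH'^2\to\omega^1_{A'}/\cT'\omega^1_{A'}$. For $a\in\cH'$, the image
of $\rsw'(a)$ in $\omk/\cT\omk$ is $\rsw(a)$.
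\end{thm}

\begin{proof}
Write $L'=K'(\theta)$. By Proposition~\ref{gen}, the elements
$(\si(\theta)-\theta)/(\theta-r)$ with $r\in K$ generate $\js$. Each such $r$
has degree less than $p$ over $K'$. By Lemma~\ref{mean} for $L'|K'$, the
elements with $r\in K'$ already generate $\js$. Hence $\js=\js'B$ and
$\ns=\ns'A$. Intersecting with $A'$ and using Theorem~\ref{hn} gives
$\ns'=\cH'$.

Propositions~\ref{phi} and~\ref{rho} and Lemmas~\ref{delta} and~\ref{nbar} apply
directly to $L'|K'$ and give the square. Both $\rsw'$ and $\rsw$ send $N(j(x))$
to $\dl N(x)$ for $x\in L'^\times$, and these norms generate $\cH'$.
\end{proof}

In \cite{T18} this square is obtained by taking Galois invariants. We have
constructed it over $K'$ itself, so we do not need to compute invariants of the
modules. As before, $\cT'$ can be replaced by $\is'\cap A'$ exactly when
\eqref{cond} holds for $L'|K'$. Sufficiency follows from \eqref{TI}, whose proof
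does not use $\zeta$. Necessity holds because $\dn$ must send $\dl a=0$ to
$p\dl a$ for each $a\in K'^\times$.

\section{The Artin--Schreier Case}

The same argument gives the corresponding results of \cite{T16} in arbitrary
rank, an extension indicated in \cite[Section 8]{T18}. Let $K$ be henselian of
characteristic $p$, and let $L=K(\theta)$ with $\theta^p-\theta\in K$ and
$\si(\theta)=\theta+1$. For $y\in\theta+K$, put $f=y^p-y$. Then $j(y)=1/y$ and
$N(y)=f$. Up to factors in $\mathbb F_p^\times$, these $f$ are all the
Artin--Schreier parameters of $L|K$.

By Proposition~\ref{gen}, $\ns$ is generated by the elements $1/f$, so it is the
Swan ideal of \cite{T16}. Proposition~\ref{rho} gives the commutative square,
with $\rsw(1/f)=\dl f$. Here $p=0$ in $A$, so \eqref{TI} shows that the square
always descends modulo $\is\cap A$.

\end{document}
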